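# Closed relativistic perturbation scheme on a general background: all modes from one scalar deviation for irrotational dust

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact equations of Roy and Buchert for scalar deviations off a spatially averaged dust cosmology are not closed, and they leave out vector and tensor modes. We show that both restrictions can be lifted without adding a variable. For irrotational dust in the Lagrangian picture, with any cosmological constant and no assumption of symmetry or smallness, the spatial metric is a universal rational function of finitely many derivatives of the contrast density. The same is true of the deviations in density, expansion, shear or curvature. Wherever the denominator is non-zero, the background, the backreaction and the gravitational waves are therefore local functions of one scalar, and Einstein's equations are equivalent to a closed system for that scalar. On any closed three-manifold, the denominator is non-zero on a dense set for generic initial data without Killing fields. We also prove that some exceptional solutions must be excluded, and that no closure by ordinary differential equations exists. The rational function results from a finite algebraic procedure; we bound its order but do not write it out.

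## 1. A new approach to the closure problem

The spatial average of an inhomogeneous dust universe does not in general follow a Friedmann–Lemaître–Robertson–Walker (FLRW) solution [1]. Roy and Buchert [2] therefore took this average as the background, and derived exact equations for the deviations of density, expansion and curvature from it. They pointed out two limitations of their scheme: (i) it has fewer equations than unknowns, and (ii) it describes scalar modes only.

The first limitation has been met by supplying information from outside. Examples are scaling laws [3, 4], partitions into walls and voids [5], restrictions on the Weyl tensor [6] and, most recently, an equation of state taken from the DESI data [7]. The second has been met by returning to tensorial variables. The relativistic Lagrangian theory evolves a spatial coframe, and provides backreaction models, gravitational waves and non-perturbative extensions [8–11]. We know of no closure that uses only the scalar deviations and is exact for the general solution.

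This paper establishes such a closure. Our main result, proposition 4, is that a single deviation field, known near an event, generically fixes all six components of the spatial metric at that event through a rational formula. The formula is the same for all solutions and all averaging domains. The mechanism is simple. A gravitational wave that crosses a region with shear changes the shear scalar at linear order, and hence the density. Any differential equation obeyed by the density must then admit the light cone as a characteristic, and the metric can be read off from the coefficients of these equations.

Several ingredients have precedents. The coupling of tensor modes to the density through shear is familiar from second-order perturbation theory [12, 13]. Rainich-type theorems eliminate the matter in favour of the metric [14], whereas we eliminate the metric. Primitive element theorems show that, under suitable hypotheses, a differential field is generated by *some* element [15, 16], but do not decide whether a prescribed element will do. The idea of recovering unknown quantities from the equations obeyed by an output comes from algebraic control theory [17, 18]. Our tools are Kähler differentials [19] and characteristic varieties [20].

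Section 2 recalls the equations and proves the reconstruction formula. Section 3 draws its consequences for the deviation scheme and examines its domain of validity. Section 4 lists what remains open.

## 2. Closure of the scheme on a general background

### 2.1. Local equations and deviation fields

In Lagrangian coordinates the line element of irrotational dust is $ds^2=-dt^2+h_{ij}\,dX^idX^j$. Let $\Theta_{ij}=\frac12\dot h_{ij}$ be the expansion tensor, with trace $\Theta$ and trace-free part $\sigma_{ij}$, and let $\mathcal R_{ij}$ be the Ricci tensor of $h$. We set
$$\sigma^2=\tfrac12\sigma^{ij}\sigma_{ij},\qquad \mathrm{II}=\tfrac13\Theta^2-\sigma^2,\qquad p^{ij}=\Theta^{ij}-\Theta h^{ij}.$$
For a fixed real $\Lambda$, Einstein's equations consist of
$$\dot h_{ij}=2p_{ij}-p^k{}_k\,h_{ij},\tag{1a}$$
$$\dot p^i{}_j+\Theta p^i{}_j+\mathcal R^i{}_j-\tfrac12\mathcal R\,\delta^i_j+(\mathrm{II}+\Lambda)\,\delta^i_j=0,\tag{1b}$$
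$$\nabla_jp^{ij}=0,\tag{1c}$$
and the Hamilton constraint, which we use as the definition of the density:
$$8\pi G\varrho=\mathrm{II}+\tfrac12\mathcal R-\Lambda.\tag{2}$$
A *solution* will be a smooth positive definite $h_{ij}(t,X)$ that obeys (1), with $\varrho>0$. The continuity equation, Raychaudhuri's equation and (2) express the other scalars through the density:
$$\Theta=-\partial_t\ln\varrho,\qquad 2\sigma^2=\partial_t^2\ln\varrho-\tfrac13\Theta^2-4\pi G\varrho+\Lambda,\qquad \mathcal R=\partial_t^2\ln\varrho-\Theta^2+12\pi G\varrho+3\Lambda.\tag{3}$$

Let $\langle\psi\rangle_{\mathcal D}$ be the volume average of a scalar over a compact, connected, comoving domain $\mathcal D$, and let $\delta\psi=\psi-\langle\psi\rangle_{\mathcal D}$. The contrast density $\Delta=\delta\varrho/\varrho$ obeys [2]
$$\dot\Delta=\delta\Theta\,(\Delta-1),\qquad \ddot\Delta+\tfrac23\langle\Theta\rangle_{\mathcal D}\dot\Delta-4\pi G\langle\varrho\rangle_{\mathcal D}\Delta=\delta\mathcal Q\,(\Delta-1).\tag{4}$$
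Here $\mathcal Q=\frac23(\delta\Theta)^2-2\sigma^2$, and $\mathcal Q_{\mathcal D}=\langle\mathcal Q\rangle_{\mathcal D}$ is the kinematical backreaction. The scheme fixes neither $\mathcal Q_{\mathcal D}$ nor $\delta\mathcal Q$.

A spatial derivative removes the background from a deviation field. Throughout, $\varphi$ denotes any one of the five quantities
$$\frac{\partial_1\Delta}{1-\Delta}=\partial_1\ln\varrho,\qquad \partial_1\delta\varrho=\partial_1\varrho,\qquad \partial_1\delta\Theta=\partial_1\Theta,\qquad \partial_1\delta\sigma^2=\partial_1\sigma^2,\qquad \partial_1\delta\mathcal R=\partial_1\mathcal R.\tag{5}$$
The left-hand sides involve one deviation field only, and the right-hand sides are independent of $\mathcal D$.

### 2.2. Local quantities and their variations

#### 2.2.1. Free derivatives

For a spacetime multi-index $\alpha$, give $\partial^\alpha h_{ij}$ the weight $|\alpha|$ and $\partial^\alpha p^{ij}$ the weight $|\alpha|+1$. We call the following derivatives *free*, the undifferentiated fields included:

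- the spatial derivatives of $h_{ij}$, $p^{11}$, $p^{12}$ and $p^{22}$;
- the derivatives of $p^{i3}$ with respect to $X^1$ and $X^2$.

Equations (1) can be solved for $\dot h_{ij}$, $\dot p^{ij}$ and $\partial_3p^{i3}$. Differentiating them expresses any non-free derivative through derivatives of lower weight and derivatives of equal weight. The latter contain fewer time derivatives or, in the case of (1c), no time derivative and fewer $X^3$-derivatives. This *reduction* therefore terminates.

Conversely, prescribe finitely many free derivatives at a point, with $h$ positive definite. Choose polynomials $h_{ij}$, $p^{11}$, $p^{12}$, $p^{22}$ and $p^{i3}|_{X^3=0}$ that realize them. The Cauchy–Kovalevskaya theorem in $X^3$ solves (1c). The same theorem in $t$ then solves (1a, b), written as a second-order system for $h$.

The constraint (1c) is preserved. Indeed, (1b) says that the spatial components of $\mathcal E_{\mu\nu}=G_{\mu\nu}+\Lambda g_{\mu\nu}$ vanish, so the Bianchi identity gives $\partial_t(\sqrt{\det h}\,\mathcal E_{0i})=0$. Finally, $\varrho>0$ is a non-empty open condition on the free derivatives.

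**Proposition 1.** *On solutions, every derivative of weight $m$ is a polynomial in $1/\det h$ and the free derivatives of weight at most $m$. No non-zero polynomial in the free derivatives vanishes on all solutions. The number of free derivatives of weight at most $m$ is*
$$\nu(m)=6\binom{m+3}{3}+3\binom{m+2}{3}+3\binom{m+1}{2}=\tfrac32(m+1)^2(m+4).\tag{6}$$

**Remark.** The growth $\nu(m)\sim9m^3/6$ reflects nine free functions of three variables: three relabellings of the fluid, two functions for the dust and four for the gravitational waves.

#### 2.2.2. Variations and symbols

A *local quantity* is a real polynomial in the free derivatives, $1/\det h$ and $1/\varrho$. By proposition 1, two local quantities are equal exactly when they agree on all solutions. The $\partial_\mu$ therefore act as commuting derivations on local quantities and on their field of fractions $F$.

Let $\Omega$ be the $F$-vector space whose basis is formed by the differentials $dz$ of the free derivatives $z$. For $f\in F$ we put $df=\sum(\partial f/\partial z)\,dz$, which is the variation of $f$ under a linearized perturbation. The rule $\partial_\mu(f\,dz)=(\partial_\mu f)\,dz+f\,d(\partial_\mu z)$ gives $\partial_\mu df=d\,\partial_\mu f$.

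Thus $\Omega$ is a module over the ring $\mathcal O$ of differential operators $\sum c_\alpha\partial^\alpha$ with $c_\alpha\in F$. Let $\mathcal O_n$ contain the operators of order at most $n$, and let $\Omega_m$ be spanned by the $dz$ of weight at most $m$. Proposition 1 and (1a) give
$$\Omega_m=\sum_{i,j}\mathcal O_m\,dh_{ij},\qquad \dim_F\Omega_m=\nu(m),\qquad d\varphi\in\Omega_3.\tag{7}$$

The *symbol* of an operator of order $n$ is the form $\sum_{|\alpha|=n}c_\alpha\xi^\alpha\in F[\xi]$, where $\xi=(\omega,\xi_1,\xi_2,\xi_3)$. The light cone is the zero set of
$$q=\omega^2-\kappa,\qquad \kappa=h^{ij}\xi_i\xi_j.$$
This quadratic form has rank four, so it is irreducible over every extension of $F$.

For $v\in\Omega$, the symbols of the operators that annihilate $v$ are the non-zero homogeneous elements of an ideal $I(v)\subset F[\xi]$. With $I(v)_k$ its part of degree $k$,
$$\dim_F\mathcal O_nv=\binom{n+4}{4}-\sum_{k\le n}\dim_FI(v)_k.\tag{8}$$

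We need one standard fact on such modules [20], and include its proof. Let $M$ be generated over $\mathcal O$ by finitely many elements $w_i$, and put $M_n=\sum_i\mathcal O_nw_i$. Then $\operatorname{gr}M=\bigoplus_nM_n/M_{n-1}$ is a finitely generated $F[\xi]$-module. Suppose that a form $\chi$ of degree $k$ annihilates $\operatorname{gr}M$, and let $v\in M_l$.

Since $F[\xi]$ is Noetherian, the classes of the elements of $\mathcal Ov\cap M_n$, $n\ge0$, form a finitely generated submodule of $\operatorname{gr}M$. Its generators lift to $\mathcal O_cv$ for some $c$. Induction on $n$ then gives
$$\mathcal Ov\cap M_n\subset\mathcal O_{n+c}\,v.$$
An operator $Z$ with symbol $\chi$ maps $M_n$ into $M_{n+k-1}$. Hence $Z^jv=Lv$ for some $L$ of order at most $l+c+j(k-1)$. For $j>l+c$ this order is less than $jk$, so $Z-$powers dominate: $Z^j-L$ has symbol $\chi^j$, and it annihilates $v$.

**Proposition 2.** *If a form $\chi$ annihilates $\operatorname{gr}M$, then for every $v\in M$ some power of $\chi$ lies in $I(v)$.*

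### 2.3. Equations obeyed by a single deviation field

#### 2.3.1. Possible characteristics

The classes $\varepsilon_{ij}$ of $dh_{ij}$ generate $\operatorname{gr}\Omega$. Let $\varepsilon=h^{ij}\varepsilon_{ij}$. The principal parts of the linearized equations (1c) and (1b) are
$$\omega\,(\xi^j\varepsilon_{ij}-\xi_i\varepsilon)=0,\qquad \omega^2(\varepsilon_{ij}-h_{ij}\varepsilon)+2r_{ij}-h_{ij}r=0,\tag{9}$$
where the principal part of the linearized Ricci tensor and its trace are given by
$$2r_{ij}=-\kappa\varepsilon_{ij}+\xi_i\xi^k\varepsilon_{kj}+\xi_j\xi^k\varepsilon_{ki}-\xi_i\xi_j\varepsilon,\qquad r=\xi^i\xi^j\varepsilon_{ij}-\kappa\varepsilon.$$
The first relation in (9) gives
$$\omega r=0,\qquad 2\omega r_{ij}=\omega(-\kappa\varepsilon_{ij}+\xi_i\xi_j\varepsilon).$$
The trace of the second is $2\omega^2\varepsilon+r=0$, so that $\omega^3\varepsilon=0$. Multiplying the second relation by $\omega^3$ now leaves $\omega^3q\,\varepsilon_{ij}=0$. We apply proposition 2 with $M=\Omega$.

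**Proposition 3a.** *For every $v\in\Omega$, the ideal $I(v)$ contains a power of $\omega^3q$.*

**Remark.** The factor $\omega$ describes transport along the flow lines, and $q$ describes propagation at the speed of light. It remains to show that the second factor cannot be dropped for a scalar.

#### 2.3.2. Imprint of the gravitational waves

Let $\bar F$ be an algebraic closure of $F$, and take $\xi\in\bar F^4$ with $q(\xi)=0$. With $P_{ij}=\kappa h_{ij}-\xi_i\xi_j$, the tensor
$$e_{ij}=P_i{}^kP_j{}^l\sigma_{kl}-\tfrac12P_{ij}P^{kl}\sigma_{kl}$$
is trace-free and transverse to $\xi_i$. The contraction $S=\sigma^{ij}e_{ij}$ is a form in $\xi_1,\xi_2,\xi_3$. It is not the zero form: it equals $2$ for $h_{ij}=\delta_{ij}$, $\sigma_{ij}=\operatorname{diag}(1,-1,0)$ and $\xi_i=(0,0,1)$.

For $m\ge1$, define an $F$-linear map $\lambda:\Omega_m\to\bar F$. It vanishes on $\Omega_{m-1}$, and on the free derivatives of weight $m$ it is given by
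$$\lambda(d\,\partial^\alpha h_{ij})=\xi^\alpha e_{ij},\qquad \lambda(d\,\partial^\alpha p^{ij})=\tfrac12\omega\,\xi^\alpha e^{ij}.\tag{10}$$
Then (10) holds for *all* derivatives of weight $m$. To see this, note that modulo $\Omega_{m-1}$ each step of the reduction is the principal part of one of the equations (1), multiplied by a monomial in $\xi$. The values (10) satisfy these relations: (1a) because $e_{ij}$ is trace-free, (1c) because it is transverse, and (1b) because in addition $\omega^2=\kappa$. The claim follows by induction along the reduction.

Now $d\sigma^2\equiv\frac12\sigma^{ij}\,\partial_t\,dh_{ij}$ modulo $\Omega_0$. Suppose that an operator of order $n$ with symbol $\ell$ annihilates $d\sigma^2$. Applying $\lambda$ with $m=n+1$ gives
$$\omega\,S(\xi)\,\ell(\xi)=0\qquad\text{whenever }q(\xi)=0.$$
By the Nullstellensatz, the irreducible form $q$ divides $\omega S\ell$. It does not divide $\omega S$, which is of first degree in $\omega$. Hence it divides $\ell$, that is,
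$$I(d\sigma^2)\subset(q).\tag{11}$$

We transfer this property to $u=d\ln\varrho$. By (3), $d\sigma^2\in\mathcal Ou$. Any form $\ell\in I(u)$ annihilates $\operatorname{gr}(\mathcal Ou)=F[\xi]/I(u)$. Proposition 2, with $M=\mathcal Ou$, places a power of $\ell$ in $I(d\sigma^2)$. By (11), $q$ divides $\ell$.

Finally, (3) shows that $d\varphi=L_0u$ for an operator $L_0$. For the five choices in (5), its symbol $\ell_0$ is respectively
$$\xi_1,\qquad \varrho\,\xi_1,\qquad -\omega\xi_1,\qquad \tfrac12\omega^2\xi_1,\qquad \omega^2\xi_1.$$
If $\ell\in I(d\varphi)$, then $\ell\ell_0\in I(u)$. Since $q$ does not divide $\ell_0$, it divides $\ell$.

**Proposition 3b.** *Every element of $I(d\ln\varrho)$, and every element of $I(d\varphi)$, is divisible by $q$.*

**Remark.** The argument uses that the shear of the general solution is non-zero. It has no counterpart in linear theory on a FLRW background.

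#### 2.3.3. Recovery of the metric

Write $I=I(d\varphi)$, and let $\gamma$ be the greatest common divisor of its elements. By propositions 3a and 3b we may normalize it so that
$$\gamma=\omega^aq^b=\omega^{a+2b}-b\,h^{ij}\xi_i\xi_j\,\omega^{a+2b-2}+\cdots,\qquad b\ge1.\tag{12}$$
The metric thus appears among the coefficients of $\gamma$. We show that these coefficients depend on $\varphi$ alone.

Let $E_n\subset F$ be the field generated over $\mathbb R$ by the $\partial^\alpha\varphi$ with $|\alpha|\le n$. Choose a transcendence basis of $E_n$ among these generators. By the Jacobian criterion, the differentials of the basis elements are linearly independent over $F$.

Every other generator is a simple root of a polynomial whose coefficients are polynomials in the basis. Differentiating this relation expresses its differential through those of the basis, with coefficients in $E_n$. The space of operators in $\mathcal O_n$ that annihilate $d\varphi$ therefore has a basis with coefficients in $E_n$. Taking the terms of order $n$, we see that $I_n$ is spanned by forms with coefficients in $E_n$.

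When $I_n\ne0$, let $\gamma_n$ be the greatest common divisor of $I_n$. Greatest common divisors are unchanged by field extension, so $\gamma_n$ may be taken in $E_n[\xi]$. For $k\le n$ and $\ell\in I_k$, it divides both $\omega^{n-k}\ell$ and $\xi_1^{n-k}\ell$, and hence $\ell$. Since $I$ is finitely generated, $\gamma_n$ is proportional to $\gamma$ for all large $n$. For any $n$ with this property, normalizing the leading coefficient in (12) yields
$$h^{ij}\in E_n.\tag{13}$$

#### 2.3.4. Order of the reconstruction

We first determine the degree of $\gamma$. By (13), there is a $c$ such that all $dh_{ij}$ lie in $\mathcal O_c\,d\varphi$. With (7) this gives
$$\Omega_{n-c}\subset\mathcal O_n\,d\varphi\subset\Omega_{n+3},$$
and so, by (6),
$$\dim_F\mathcal O_n\,d\varphi=\tfrac32n^3+O(n^2).$$
On the other hand, $I=\gamma J$, where the elements of the ideal $J$ have no common factor. The zero set of $J$ is then empty or of codimension at least two, so the part of degree $k$ of $F[\xi]/J$ has dimension $O(k)$. Equation (8) gives
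$$\dim_F\mathcal O_n\,d\varphi=\tfrac16(\deg\gamma)\,n^3+O(n^2).$$
Comparing the two expressions, we find
$$\deg\gamma=9.\tag{14}$$

Suppose now that $I_n=0$ or $\deg\gamma_n\ge10$. For $k\le n$, the dimension of $I_k$ is then at most that of the space of forms of degree $k-10$. Equations (7) and (8) imply
$$\binom{n+4}{4}-\binom{n-6}{4}\le\nu(n+3).$$
For $n=212$, the left-hand side is $88\,201\,170-72\,867\,865=15\,333\,305$. The right-hand side is $\frac32\cdot216^2\cdot219=15\,326\,496$, which is smaller. Hence $I_{212}\neq0$ and $\deg\gamma_{212}\le9$.

Since $\gamma$ divides $\gamma_{212}$, the two are proportional, and (13) holds with $n=212$. Bringing the six components to a common denominator, we reach the main result.

**Proposition 4.** *Let $\varphi$ be any one of the quantities (5). There are real polynomials $A^{ij}[\varphi]$ and $B[\varphi]$ in the derivatives of $\varphi$ of order at most 212, depending only on $G$, $\Lambda$ and the choice of $\varphi$, with the following properties. At every point of every solution, in every Lagrangian chart and for every averaging domain,*
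$$B[\varphi]\,h^{ij}=A^{ij}[\varphi].\tag{15}$$
*Moreover, $B[\varphi]$ is a non-zero local quantity: it vanishes only on a proper algebraic subset of the space of free derivatives.*

**Remark.** We call a solution *non-degenerate* at a point where $B[\varphi]\ne0$. This is a condition on the deviation field alone. Since (15) holds for all solutions, any other solution with the same deviation field near that point has the same metric there.

## 3. Properties of the closed scheme

### 3.1. Discussion

The proof gives a finite procedure for constructing (15). One eliminates the free derivatives from the expressions for the $\partial^\alpha\varphi$, forms the symbols of the resulting relations, takes their greatest common divisor, and reads off $h^{ij}$ from (12). We have not carried out this elimination. The number 212 comes from a dimension count, and we do not claim that it is optimal.

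There are, however, limits to how simple a closure can be. By (14), no non-zero operator of order less than 9 annihilates $d\varphi$. The derivatives of $\varphi$ up to order 8 therefore have independent differentials, and obey no relation. In the other direction, there are $\binom{45}{4}=148\,995$ derivatives up to order 41. They are rational functions of $\nu(44)=145\,800$ variables, so they are algebraically dependent.

Proposition 3b also shows that no power of $\omega$ lies in $I(d\ln\varrho)$. For every $k$, the quantities $\ln\varrho,\partial_t\ln\varrho,\dots,\partial_t^k\ln\varrho$ thus have a Jacobian of rank $k+1$ on a dense open set of free derivatives. If $\varrho$ belonged to a set of $k$ variables obeying a closed first-order system along the flow lines, these quantities would be functions of $k$ variables at each time. Their rank would then be at most $k$.

**Corollary 1.** *The quantity $\varphi$ obeys a non-trivial polynomial differential equation of order at most 41 that is common to all solutions, and none of order less than 9. No finite set of smooth functions of the free derivatives that includes $\varrho$ obeys, on all solutions, a closed system of ordinary differential equations along the flow lines.*

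**Remark.** The second statement proves the assertion made in [2] that the local hierarchy never closes at the level of ordinary differential equations. The equation in the first statement is not contained in the scheme of [2]. Through (3), that scheme is solved by any positive function $\varrho(t,X)$ for which $\sigma^2\ge0$.

### 3.2. The closed system for the contrast density

We now take $\varphi=\partial_1\Delta/(1-\Delta)$. Let $\Delta<1$ be a smooth function on $\mathcal T\times\mathcal D$, with $\mathcal T$ a time interval and $\mathcal D$ contained in a chart. Suppose that $B[\varphi]\ne0$ on a dense set, and define
$$\mathsf h^{ij}[\Delta]=A^{ij}[\varphi]/B[\varphi].$$
This expression contains at most 213 derivatives of $\Delta$.

If $\Delta$ comes from a solution, then $\mathsf h$ is its metric, by (15) and continuity. Conversely, let $\mathsf h$ be a solution whose density makes $(1-\Delta)\varrho$ a function of time alone. This function is $\langle\varrho\rangle_{\mathcal D}$ exactly when $\langle\varrho\Delta\rangle_{\mathcal D}=0$, and $\Delta$ is then the contrast density of $\mathsf h$.

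**Corollary 2.** *Such a function $\Delta$ is the contrast density of a solution if and only if $\mathsf h[\Delta]$ extends to a smooth positive definite field that obeys (1) and*
$$\varrho[\mathsf h]>0,\qquad \partial_i\big((1-\Delta)\,\varrho[\mathsf h]\big)=0,\qquad \int_{\mathcal D}\Delta\,\varrho[\mathsf h]\sqrt{\det\mathsf h_{ij}}\;d^3X=0.\tag{16}$$
*The solution is unique. Its background and the source term in (4) are the following local functions of $\Delta$:*
$$\langle\varrho\rangle_{\mathcal D}=(1-\Delta)\,\varrho[\mathsf h],\qquad \langle\Theta\rangle_{\mathcal D}=\Theta[\mathsf h]+\frac{\dot\Delta}{1-\Delta},\tag{17a}$$
$$\mathcal Q_{\mathcal D}=\partial_t\langle\Theta\rangle_{\mathcal D}+\tfrac13\langle\Theta\rangle_{\mathcal D}^2+4\pi G\langle\varrho\rangle_{\mathcal D}-\Lambda,\qquad \delta\mathcal Q=\frac{2\dot\Delta^2}{3(1-\Delta)^2}-2\sigma^2[\mathsf h]-\mathcal Q_{\mathcal D}.\tag{17b}$$

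**Remark.** Equations (17) follow from the definitions, the first relation in (4) and the averaged Raychaudhuri equation [1]. They supply the relations missing from (4). The system (1), (16) has $\Delta$ as its only unknown, yet it retains every mode of the gravitational field.

The reduction of section 2.2.1 remains valid to first order for a solution of the linearized equations, so (15) may be linearized. At non-degenerate points, every linear perturbation of the metric is therefore a differential expression in the perturbation of $\Delta$. In particular, no vector or tensor perturbation there leaves $\Delta$ unchanged on a neighbourhood.

### 3.3. The global background of a closed universe

Proposition 4 shows that non-degeneracy is generic locally. We now prove that it is also generic when the constraints are imposed on a closed, connected three-manifold $\Sigma$, equipped with a fixed finite atlas.

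#### 3.3.1. Generic initial data

Let $\mathcal U$ be the set of smooth data $(h,p)$ on $\Sigma$ that obey (1c), have $\varrho>0$, and whose metric has no non-zero Killing field. The absence of Killing fields is an open and dense condition on metrics [21]. With the $C^\infty$ topology, $\mathcal U$ is a locally closed subset of a Fréchet space, and hence a Baire space.

Let $(KY)^{ij}=\nabla^{(i}Y^{j)}$. The operator $\operatorname{div}K$ is elliptic and self-adjoint, and its kernel consists of the Killing fields [22]. For the metrics considered it has an inverse $\mathcal G$ that depends continuously on $h$. The operator
$$\Pi_h=1-K\mathcal G\operatorname{div}$$
projects onto divergence-free symmetric tensors.

We first show that *any finite set of free derivatives at a point $x$ can be prescribed by a global divergence-free tensor*. The argument is the usual duality behind Runge-type theorems. If the claim failed, a non-zero linear combination $T$ of these derivatives would vanish on all divergence-free tensors. For every smooth symmetric tensor $\varpi$ we would have $T(\Pi_h\varpi)=0$, that is,
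$$T(\varpi)=Y(\operatorname{div}\varpi),\qquad Y=T\circ K\circ\mathcal G.\tag{18}$$
Testing with $\varpi$ supported away from $x$ shows that the distribution $Y$ solves Killing's equation on $\Sigma\setminus\{x\}$. It is smooth there by ellipticity.

The pair $(Y,\nabla Y)$ obeys the linear Killing transport equations, whose coefficients are smooth across $x$. Integration along rays shows that the pair is bounded near $x$, and hence Lipschitz. The field therefore extends to a Killing field of $\Sigma$, which must vanish. Thus $Y$ is supported at $x$.

By (18), $T(\varpi)$ is a finite combination of derivatives of $\operatorname{div}\varpi$ at $x$. But (1c) can be solved to any finite order at $x$ with arbitrary free derivatives. Hence $T=0$, a contradiction.

Now fix a chart, a point $x$ in it, and $(h,p)\in\mathcal U$. Up to non-vanishing factors, $B[\varphi](x)$ is a non-zero polynomial $\beta$ in the free derivatives of $h$ and $p$ at $x$. Choose $h'$ arbitrarily close to $h$ such that $\beta$, evaluated on $h'$, remains a non-zero polynomial in the free derivatives of $p$. The tensor $p'=\Pi_{h'}p$ is then close to $p$.

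By the claim, there is a $\varpi$, divergence-free for $h'$, such that $\beta(h',p'+\varpi)\ne0$. The polynomial $s\mapsto\beta(h',p'+s\varpi)$ is therefore non-zero for all small $s\ne0$, and the corresponding data lie in $\mathcal U$. Non-degeneracy at $x$ is thus dense in $\mathcal U$, and it is clearly open. We intersect these sets over a countable dense set of points in each chart.

**Proposition 5.** *The data that are non-degenerate on a dense subset of every chart form a residual, and hence dense, subset of $\mathcal U$.*

#### 3.3.2. Determination of the evolution

For such data, given at $t=t_0$, equation (15) and its time derivative determine $h$ and $\dot h$ on a dense set, and by continuity on all of $\Sigma$. They use at most 213 time derivatives of $\Delta$.

Smooth data with $\varrho>0$ have a geometrically unique development under the Einstein–dust equations [23]. Our coordinates are fixed by the flow lines and their proper time, so the components $h_{ij}(t,X)$ are unique as well.

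**Corollary 3.** *Let a solution on $\mathcal T\times\Sigma$ have data at $t_0$ as in proposition 5. Any solution on $\mathcal T\times\Sigma$ with the same $\Lambda$, and with the same fields $\partial_t^k\Delta(t_0,\cdot)$ for $0\le k\le213$, coincides with it. In particular, the contrast density on an arbitrarily short time interval about $t_0$ determines the metric, the global background and the backreaction at all times in $\mathcal T$.*

**Remark.** The reconstruction is stable within bounded sets of smooth solutions. Let a solution be non-degenerate on a compact coordinate cube in spacetime. Let a second solution have a contrast density $\Delta'$ that is uniformly close to $\Delta$ and obeys a fixed $C^m$ bound there, with $m>213$. Since $\mathsf h$ is locally Lipschitz in $C^{213}$, interpolation gives
$$\|h-h'\|_{C^0}\le C\,\|\Delta-\Delta'\|_{C^0}^{\,1-213/m},$$
where $C$ depends on the first solution, the cube, $m$ and that bound.

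### 3.4. The FLRW limit and other degenerate solutions

The restriction to non-degenerate solutions cannot be removed. For $\Lambda=0$ and $t>0$, consider the known plane-symmetric solutions [24]
$$h=c^2t^{-2/3}\big(t+f(X^1)\big)^2(dX^1)^2+t^{4/3}\big[(dX^2)^2+(dX^3)^2\big],\qquad \varrho=\frac1{6\pi G\,t\,\big(t+f(X^1)\big)},$$
on a three-torus, with $f\ge0$ periodic and $c>0$ constant. The local scalars, their averages and all the deviation fields are independent of $c$, whereas the metric and the total volume are not. No formula can recover the metric in this family, and $B[\varphi]$ vanishes identically on it. The case $f=0$ is the Einstein–de Sitter model.

Degeneracy of FLRW models is nevertheless unstable. Take FLRW data $p^{ij}=-2Hh^{ij}$ on a closed $\Sigma$, and replace $h$ by a nearby metric without Killing fields, keeping $H$ constant. This preserves (1c) and $\varrho>0$, so the new data lie in $\mathcal U$. By proposition 5, every such FLRW model is a limit of non-degenerate data. The decoupling of scalar and tensor modes in linear theory thus reflects the symmetry of the background, and does not persist for generic nearby solutions.

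## 4. Concluding remarks and prospects

We have shown that the scalar deviation scheme of [2] admits an exact closure in its own variables. For generic irrotational dust, one deviation field determines the full metric through a universal local formula. The contrast density also determines the general background locally, and obeys a closed system equivalent to Einstein's equations. No ansatz for the backreaction and no restriction on the Weyl tensor is needed.

The result is structural and does not yet provide a numerical method. The polynomials in (15) have not been written out, and their order may be high. The closure involves the deviation field and its spatial derivatives, so it does not close the averaged equations in terms of averages alone. Like the original scheme, it holds only before shell-crossing.

Three questions remain. The first is the least order of a scalar equation for $\varphi$, which lies between 9 and 41, together with the least order of the reconstruction. The second is a geometric description of the degenerate solutions. The third is the extension to fluids with pressure, where the light cone would have to be separated from the sound cone in (12).

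## References

[1] Buchert T 2000 On average properties of inhomogeneous fluids in general relativity: dust cosmologies *Gen. Rel. Grav.* **32** 105

[2] Roy X and Buchert T 2012 Relativistic cosmological perturbation scheme on a general background: scalar perturbations for irrotational dust, arXiv:1202.5766

[3] Buchert T, Larena J and Alimi J M 2006 Correspondence between kinematical backreaction and scalar field cosmologies—the 'morphon field' *Class. Quantum Grav.* **23** 6379

[4] Davari Z and Appleby S 2026 Can relativistic averaging mimic dark energy? Light propagation and late-time tests of Buchert scaling cosmologies, arXiv:2612.05125

[5] Wiltshire D L 2007 Exact solution to the averaging problem in cosmology, arXiv:0709.0732

[6] Bruni M, Matarrese S and Pantano O 1995 Dynamics of silent universes *Astrophys. J.* **445** 958

[7] Buchert T 2026 Closure of averaged Einstein equations by DESI data, arXiv:2611.31041

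[8] Buchert T and Ostermann M 2012 Lagrangian theory of structure formation in relativistic cosmology I, arXiv:1203.6263

[9] Buchert T, Nayet C and Wiegand A 2013 Lagrangian theory of structure formation in relativistic cosmology II, arXiv:1303.6193

[10] Al Roumi F, Buchert T and Wiegand A 2017 Lagrangian theory of structure formation in relativistic cosmology IV, arXiv:1711.01597

[11] Buchert T, Delgado Gaspar I and Ostrowski J J 2022 On general-relativistic Lagrangian perturbation theory and its non-perturbative generalization, arXiv:2209.13417

[12] Dai L, Jeong D and Kamionkowski M 2013 Anisotropic imprint of long-wavelength tensor perturbations on cosmic structure, arXiv:1306.3985

[13] Schmidt F, Pajer E and Zaldarriaga M 2014 Large-scale structure and gravitational waves III: tidal effects, arXiv:1312.5616

[14] Krongos D S and Torre C G 2015 Geometrization conditions for perfect fluids, scalar fields, and electromagnetic fields, arXiv:1503.06311

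[15] Kolchin E R 1942 Extensions of differential fields I *Ann. Math.* **43** 724

[16] Pogudin G 2019 Primitive element theorem for fields with commuting derivations and automorphisms, arXiv:1812.11375

[17] Diop S and Fliess M 1991 Nonlinear observability, identifiability, and persistent trajectories *Proc. 30th IEEE Conf. on Decision and Control* p 714

[18] Byrne H, Harrington H, Ovchinnikov A, Pogudin G, Rahkooy H and Soto P 2024 Algebraic identifiability of partial differential equation models, arXiv:2402.04241

[19] Johnson J 1969 Kähler differentials and differential algebra *Ann. Math.* **89** 92

[20] Hotta R, Takeuchi K and Tanisaki T 2008 *D-Modules, Perverse Sheaves, and Representation Theory* (Boston: Birkhäuser) appendix D

[21] Ebin D G 1970 The manifold of Riemannian metrics *Proc. Symp. Pure Math.* **15** 11

[22] Berger M and Ebin D 1969 Some decompositions of the space of symmetric tensors on a Riemannian manifold *J. Diff. Geom.* **3** 379

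[23] Choquet-Bruhat Y and Friedrich H 2006 Motion of isolated bodies *Class. Quantum Grav.* **23** 5941

[24] Eardley D, Liang E and Sachs R 1972 Velocity-dominated singularities in irrotational dust cosmologies *J. Math. Phys.* **13** 99
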